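\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\des{des}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\st{st}
\DeclareMathOperator\wt{wt}
\newcommand\eps{\varepsilon}
\newcommand\cP{\mathcal{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\swap{\leftrightarrow}

\title{Hidden symmetries of three-row tableaux\\ and the elliptic hypergeometric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a standard Young tableau of shape $(n,n,n)$, let $b_{rs}$ be the number of entries in row $r$ whose successor is in row $s$. We determine the joint distribution of these nine statistics. After a change of variables by theta functions, their generating function is an explicit multiple of Spiridonov's elliptic hypergeometric integral. The $E_7$ transformation of this integral then yields a new symmetry of tableaux, and the full symmetry group of the distribution turns out to have order $12$. This proves a conjecture of Elizalde, and it settles the remaining case of Sulanke's 2005 conjecture on $3$-Narayana statistics. We also classify all the linear combinations of the $b_{rs}$ that have the $3$-Narayana distribution, and we show that the generating function is not D-finite.
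\end{abstract}

\section{Introduction}\label{sec:intro}

The Narayana numbers count Dyck paths, or standard Young tableaux of shape $(n,n)$, by the number of peaks. In a Dyck path of given length, this one statistic determines how often each pair of consecutive steps occurs. With three rows there are nine pairs, and their counts have four degrees of freedom. Their joint distribution is the subject of this paper.

Write $\SYT(n^3)$ for the set of standard Young tableaux of shape $(n,n,n)$. We identify a tableau $T$ with the word whose $i$th letter is the row containing $i$. It is a {\em lattice word}: each prefix has at least as many $1$s as $2$s, and at least as many $2$s as $3$s. Following Elizalde~\cite{E}, an occurrence of the letter $r$ immediately followed by $s$ is called a {\em bounce} from $r$ to $s$, and $b_{rs}(T)$ denotes the number of such bounces. The number of descents is $\des=b_{12}+b_{13}+b_{23}$. The distribution of $\des-2$ on $\SYT(n^3)$ is the {\em $3$-Narayana distribution}, which goes back to MacMahon; see~\cite{Su04}. Its frequencies are $1,3,1$ for $n=2$, and $1,10,20,10,1$ for $n=3$.

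Sulanke~\cite{Su05} found further combinations of the $b_{rs}$ with this distribution, and he conjectured others. As explained in~\cite[Sec.~6.2]{E}, his conjecture reduces to two cases.

\begin{conjecture}[{\cite[Conj.~1]{Su05}}]\label{conj:S}
Both $\st_1=b_{12}+b_{22}+b_{23}-2$ and $\st_2=b_{11}+b_{13}+b_{23}-1$ have the $3$-Narayana distribution on $\SYT(n^3)$.
\end{conjecture}

Elizalde~\cite{E} proved the case of $\st_2$, using his extension of the Lalanne--Kreweras involution to rectangular tableaux. The case of $\st_1$ stayed open, and his computations led him to a much stronger statement about the joint distribution.

\begin{conjecture}[{\cite[Conj.~6.9]{E}}]\label{conj:E}
For every $n$, the set $\SYT(n^3)$ carries two involutions:
\begin{itemize}
\item $\alpha$, which fixes $b_{31}$ and exchanges $b_{11}\swap b_{21}$, $b_{12}\swap b_{23}$, $b_{13}\swap b_{22}$, $b_{32}\swap b_{33}$;
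\item $\delta$, which fixes $b_{12},b_{22},b_{32}$ and exchanges $b_{21}\swap b_{23}-1$.
\end{itemize}
\end{conjecture}

We prove both conjectures by solving the underlying enumeration problem, with an arbitrary weight on each of the nine bounces. The answer is a value of the elliptic hypergeometric integral of Spiridonov~\cite{Sp} and Rains~\cite{Ra}, and the symmetry predicted by $\alpha$ is one of the reflections in the Weyl group of type $E_7$ that acts on this integral. The proof is analytic. It shows that $\alpha$ and $\delta$ exist, but it does not describe them by a direct rule on tableaux.

Our method comes from the study of walks in a quadrant. Restricting a functional equation to an elliptic curve, and then using two involutions of the curve, is the approach of~\cite{FIM,Ras}. Theta parametrizations were used for related walks by Elvey Price~\cite{EP}, and walks with conditions on consecutive steps were considered by Beaton~\cite{Be}. For other recent work on descents of rectangular tableaux, see~\cite{Ecanon,ES}.

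Section~\ref{sec:main} contains the statements of the results. In Section~\ref{sec:gf} we derive and solve a functional equation for weighted lattice words, and in Section~\ref{sec:proofs} we deduce the main theorems. Section~\ref{sec:other} gives two further properties of the distribution, and Section~\ref{sec:open} lists some open problems.

\section{Main results}\label{sec:main}

In the word of $T\in\SYT(n^3)$, the first $2$ comes right after a $1$, and the last $2$ comes right before a $3$. We discard these two bounces by setting $m_{12}=b_{12}-1$, $m_{23}=b_{23}-1$, and $m_{rs}=b_{rs}$ otherwise. The matrix $M(T)=(m_{rs})$ has nonnegative entries, and each of its rows and columns sums to $n-1$. Its symmetries are easiest to see after rearranging the entries.

\begin{theorem}\label{thm:sym}
For every $n$, the distribution on $\SYT(n^3)$ of the array
\begin{equation}\label{eq:array}
\begin{pmatrix} m_{11}&m_{33}&m_{22}\\ m_{23}&m_{12}&m_{31}\\ m_{32}&m_{21}&m_{13}\end{pmatrix}
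\end{equation}
is invariant under permuting its rows, and under exchanging its first two columns. The resulting $12$ permutations of the entries are the only ones that preserve the distribution for all $n$.
\end{theorem}

\begin{corollary}\label{cor:conj}
Conjectures~\ref{conj:S} and~\ref{conj:E} are true.
\end{corollary}

We can also complete Sulanke's search for $3$-Narayana statistics.

\begin{theorem}\label{thm:class}
A real linear combination of the $b_{rs}$ has a shifted $3$-Narayana distribution for every $n$ if and only if, up to an additive constant depending only on $n$, it is one of
$$\pm(b_{31}-b_{22}),\qquad \pm(b_{31}-b_{13}),\qquad \pm(b_{13}-b_{22}),\qquad \pm(b_{11}-b_{33}).$$
\end{theorem}

To state our formula, give weight $u_{rs}$ to each bounce from $r$ to $s$, and let
$$F=\sum_{n\ge1}F_{n-1},\qquad F_{n-1}=\sum_{T\in\SYT(n^3)}\ \prod_{r,s}u_{rs}^{m_{rs}(T)}.$$
The six permutation matrices have weights
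\begin{align*}
x_1&=u_{11}u_{22}u_{33},& x_2&=u_{12}u_{23}u_{31},& x_3&=u_{13}u_{21}u_{32},\\
y_1&=u_{11}u_{23}u_{32},& y_2&=u_{12}u_{21}u_{33},& y_3&=u_{13}u_{22}u_{31}.
\end{align*}
The $x_i$ correspond to the rows of~\eqref{eq:array}, and the $y_j$ to its columns. The first five are algebraically independent, and $x_1x_2x_3=y_1y_2y_3$. Since $M(T)$ is a sum of $n-1$ permutation matrices, $F_m$ is a homogeneous polynomial of degree $m$ in these six weights. In particular, $F$ converges when they all have modulus less than $1/27$. The first part of Theorem~\ref{thm:sym} says that $F$ is symmetric in $x_1,x_2,x_3$ and in $y_1,y_2$.

For $0<p,q<1$, write $(p;p)_\infty=\prod_{j\ge1}(1-p^j)$, and define the theta function and the elliptic gamma function by
$$\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad
\Gamma(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}.$$
Let $\theta_q$ be $\theta$ with $p$ replaced by $q$. A list of arguments stands for a product, and $tz^{\pm}$ stands for the list $tz,t/z$. Let $\langle f\rangle_\rho$ be the mean of $f(z)$ on the circle $|z|=\rho$. For $0<t_1,\dots,t_8<1$, the {\em elliptic hypergeometric integral} is
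$$I(t_1,\dots,t_8)=\frac{(p;p)_\infty(q;q)_\infty}{2}\left\langle\frac{\prod_{i=1}^8\Gamma(t_iz^\pm)}{\Gamma(z^2,z^{-2})}\right\rangle_{1}.$$

We parametrize the weights as follows. Let $\cP$ be the set of real tuples $(A_1,A_2,A_3,h,w)$ with $A_r>0$ and $0<h<w<1$. Given such a tuple and $\eps>0$, put
\begin{equation}\label{eq:par}
a_r=\eps A_r,\qquad (w_1,w_2,w_3)=(h,1/w,w),\qquad c_r=\frac{a_rw_r}{h},\qquad p=\frac{a_1a_2a_3}{h},\qquad q=a_3w .
\end{equation}
Throughout the paper, $\eps$ is sufficiently small; the required smallness and all $O$-estimates are uniform on compact subsets of $\cP$. Define
\begin{gather*}
v_1(z)=\prod_{r=1}^3\theta(z/w_r),\qquad v_2(z)=z^2\prod_{r=1}^3\theta(a_r/z),\qquad v_3(z)=z\prod_{r=1}^3\theta(c_rz),\\
\ell_r(z)=z\,\theta(z/w_r,\,a_r/z,\,c_rz)\qquad(1\le r\le3).
\end{gather*}
We will see in Lemma~\ref{lem:param} that there are unique numbers $u_{rs}$ such that
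\begin{equation}\label{eq:U}
\ell_r=u_{r1}v_1+u_{r2}v_2+u_{r3}v_3\qquad(1\le r\le3),
\end{equation}
and that the points $(x_1,x_2,x_3,y_1,y_2)$ obtained in this way cover an open set. Thus the next formula determines every $F_m$. It uses the abbreviations
$$\xi_1=a_1w,\quad \xi_2=a_3/h,\quad \xi_3=a_2/w,\quad \eta_1=a_1/w,\quad \eta_2=a_2/h,$$
which satisfy $\xi_1\xi_2\xi_3=\eta_1\eta_2q=p$.

\begin{theorem}\label{thm:formula}
For the weights defined by~\eqref{eq:U}, we have
\begin{multline}\label{eq:formula}
x_2F=\xi_2\,\frac{\theta(\xi_1,\xi_3,q\xi_2,\xi_2\eta_1,\xi_2\eta_2)}{\theta(\xi_2)^2}\cdot
\frac{\Gamma(\xi_1\eta_2,\xi_3\eta_1)}{\Gamma(\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,q,q)}\\
\times\frac{\Gamma(\xi_2\eta_1)}{\Gamma(q\eta_1)}\;I(a_1,a_2,a_3,qw,\,c_1,c_2,c_3,a_3).
\end{multline}
\end{theorem}

\section{The generating function}\label{sec:gf}

\subsection{Arrow encodings and the visible symmetries}\label{sec:arrows}

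For three rows, the arrow encoding of~\cite{E} records the following data for each $1\le j\le n-1$:
\begin{itemize}
\item a bit $d_j$, which is $0$ if the $j$th letter $1$ is immediately followed by a $1$, and is $1$ otherwise;
\item a bit $e_j$, defined in the same way for the $j$th letter $3$;
\item the alternating word $W_j$ in $\{1,3\}$ obtained from the letters between the $j$th and the $(j+1)$st $2$ by shrinking each run to a single letter.
\end{itemize}
Associate to $j$ the step $(|W_j|_1-d_j,\ |W_j|_3-e_j)$, where $|W|_r$ counts the letters $r$ in $W$. By \cite[Lemmas~3.3 and~3.4]{E}, the encoding is a bijection from $\SYT(n^3)$ to the sequences of such data whose steps form an {\em excursion}, meaning a walk from $(0,0)$ to $(0,0)$ in the quadrant $\mathbb{Z}_{\ge0}\times\mathbb{Z}_{\le0}$.

\begin{lemma}\label{lem:walk}
Let $\kappa=y_3/x_1=x_2x_3/(y_1y_2)$. Then $F_m$ is the total weight of the excursions with $m$ steps, where a step $(i,j)$ has as its weight the coefficient $S_{i,j}$ of $X^iY^j$ in
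$$S=(1+X^{-1})(1+Y^{-1})\left(x_1+\frac{y_2X+y_1Y+(x_2+x_3)XY}{1-\kappa XY}\right).$$
\end{lemma}

\begin{proof}
The bounces counted by $M(T)$ are a bounce $11$ for each $d_j=0$, a bounce $33$ for each $e_j=0$, and the bounces of the words $2W_j2$. One step therefore has generating function
$$(u_{11}+X^{-1})(u_{33}+Y^{-1})\left(u_{22}+\frac{u_{21}u_{12}X+u_{23}u_{32}Y+(x_2+x_3)XY}{1-u_{13}u_{31}XY}\right).$$
Replacing $X$ by $X/u_{11}$ and $Y$ by $Y/u_{33}$ gives $S$, and it does not affect the weight of a closed walk.
\end{proof}

We have $F_1=S_{0,0}$ and $F_2=S_{0,0}^2+S_{1,0}S_{-1,0}+S_{0,-1}S_{0,1}+S_{1,-1}S_{-1,1}$, that is,
\begin{align}
F_1&=x_1+x_2+x_3+y_1+y_2,\label{eq:F1}\\
F_2&=F_1^2+2(x_1x_2+x_1x_3+x_2x_3)+(y_1+y_2)(x_1+x_2+x_3+y_3)+3y_1y_2.\label{eq:F2}
\end{align}
Two symmetries of $F$ are already known from~\cite[Lemma~6.6]{E}. The exchange $x_2\swap x_3$ leaves $S$ unchanged. The exchange $y_1\swap y_2$ comes from reversing the word and replacing each letter $r$ by $4-r$. What is missing is a symmetry that moves $x_1$.

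\subsection{Theta and gamma identities}

The following identities are immediate from the product definitions. The first line also holds for $\theta_q$, with $q$ in place of $p$.
\begin{gather}
\theta(p/z)=\theta(z),\qquad \theta(pz)=\theta(1/z)=-z^{-1}\theta(z),\label{eq:theta}\\
\Gamma(qz)=\theta(z)\Gamma(z),\qquad \Gamma(pz)=\theta_q(z)\Gamma(z),\qquad \Gamma(z,pq/z)=1,\qquad \Gamma(q)=\frac{(p;p)_\infty}{(q;q)_\infty}.\label{eq:gamma}
\end{gather}
They imply that
\begin{equation}\label{eq:gamma2}
\frac1{\Gamma(p/z)}=\theta(z)\Gamma(z),\qquad
\frac{\theta(z)}{\theta_q(z)}=\Gamma(qz,q/z),\qquad
\frac1{\Gamma(z^2,z^{-2})}=-z^{-2}\theta(z^2)\theta_q(z^2).
\end{equation}
We also need the Weierstrass addition formula, in the following form: if $c_1c_2c_3c_4=p$, then
\begin{equation}\label{eq:add}
z^{-1}\prod_{i=1}^4\theta(c_iz)-z\prod_{i=1}^4\theta(c_i/z)=z^{-1}\theta(z^2)\,\theta(c_1c_2,c_1c_3,c_2c_3).
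\end{equation}
To check it, note that both sides satisfy $f(pz)=p^{-2}z^{-4}f(z)$ and $f(1/z)=-f(z)$. A Laurent series with these properties is determined by its coefficient of $z$, so the two sides are proportional, and they agree at $z=c_1$.

The one deep fact that we use is the $E_7$ transformation.

\begin{theorem}[Spiridonov~\cite{Sp}; see also Rains~\cite{Ra}]\label{thm:E7}
Suppose that $t_1t_2\cdots t_8=p^2q^2$, and let $\mu=\sqrt{t_1t_2t_3t_4/(pq)}$. If all the arguments of $I$ below lie in $(0,1)$, then
$$I(t_1,\dots,t_8)=\prod_{1\le i<j\le4}\Gamma(t_it_j,\,t_{i+4}t_{j+4})\cdot I(t_1/\mu,\dots,t_4/\mu,\,\mu t_5,\dots,\mu t_8).$$
\end{theorem}

\subsection{The parametrization of the weights}

By~\eqref{eq:par}, the numbers $a_r,c_r,q$ have order $\eps$, while $p$ has order $\eps^3$. Moreover,
\begin{equation}\label{eq:rel}
w_1w_2w_3=h,\qquad c_1=a_1,\qquad c_1c_2=p/q,\qquad c_3=q/h,\qquad \ell_1\ell_2\ell_3=v_1v_2v_3.
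\end{equation}

\begin{lemma}\label{lem:param}
Equation~\eqref{eq:U} has a unique solution, which satisfies
$$u_{r1}=-a_r+O(\eps^2),\qquad u_{r2}=-1/w_r+O(\eps),\qquad u_{r3}=1+O(\eps).$$
As $(A_1,A_2,A_3,h,w)$ ranges over a closed ball in $\cP$, with $\eps$ small and fixed, the points $(x_1,x_2,x_3,y_1,y_2)$ cover a nonempty open subset of $\mathbb{R}_{>0}^5$.
\end{lemma}

\begin{proof}
By~\eqref{eq:theta}, each of the functions $v_s$ and $\ell_r$ is holomorphic on $\mathbb{C}\setminus\{0\}$ and satisfies $f(pz)=-hz^{-3}f(z)$. Such a function is determined by its Laurent coefficients of $1,z,z^2$, so these functions lie in a space of dimension at most $3$. On the unit circle,
\begin{gather*}
v_1=\prod_r(1-z/w_r)+O(\eps^3),\quad v_2=z^2-z\sum_ra_r+O(\eps^2),\quad v_3=z-z^2\sum_rc_r+O(\eps^2),\\
\ell_r=(z-a_r)(1-z/w_r)(1-c_rz)+O(\eps^2).
\end{gather*}
The matrix of coefficients of $1,z,z^2$ in $v_1,v_2,v_3$ is invertible at $\eps=0$. Hence the $v_s$ form a basis, and the $u_{rs}$ are real-analytic in all the parameters, including at $\eps=0$. Comparing constant terms in~\eqref{eq:U} gives the estimate for $u_{r1}$. The coefficients of $z^2$ and $z$ then give the other two.

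It follows that $\eps^{-1}(x_1,x_2,x_3,y_1,y_2)$ is analytic, with value
$$(A_1w,\ A_3/h,\ A_2/w,\ A_1/w,\ A_2/h)$$
at $\eps=0$. This monomial map is a diffeomorphism of $\mathbb{R}^5_{>0}$. The Jacobian is therefore nonzero for small $\eps$, and the inverse function theorem applies.
\end{proof}

The permutation of the weights that corresponds to $\alpha$ has a simple description in terms of the parameters. Let $\mu=\sqrt{hw}$, and set
\begin{equation}\label{eq:prime}
a_1'=a_2/\mu,\qquad a_2'=\mu a_1,\qquad a_3'=qw/\mu,\qquad h'=\mu w,\qquad w'=\mu/w .
\end{equation}
We have $0<h'<w'<1$, so this is another point of $\cP$, with the same $\eps$. We mark all the quantities attached to it with a prime.

\begin{lemma}\label{lem:prime}
We have $p'=p$, $q'=q$, and
$$(\xi_1',\xi_2',\xi_3',\eta_1',\eta_2')=(\xi_3,\xi_2,\xi_1,\eta_2,\eta_1),\qquad
(x_1',x_2',x_3',y_1',y_2')=(x_3,x_2,x_1,y_2,y_1).$$
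\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the transpositions $(1\,2)$ and $(2\,3)$. Direct substitution gives the claims about $p,q,\xi,\eta$, as well as
\begin{equation}\label{eq:prime2}
w_r'=\mu/w_{\sigma r},\qquad a_r'=\mu c_{\sigma r},\qquad c_r'=a_{\sigma r}/\mu .
\end{equation}
Using~\eqref{eq:theta}, we obtain
$$z^3\ell_r'(\mu/z)=-\mu w_{\sigma r}\,\ell_{\sigma r}(z),\qquad z^3v_s'(\mu/z)=\gamma_s\,v_{\tau s}(z),\qquad (\gamma_1,\gamma_2,\gamma_3)=(-h,\mu^2,\mu).$$
Uniqueness in~\eqref{eq:U} gives $u'_{rs}=-\mu w_{\sigma r}\gamma_s^{-1}u_{\sigma r,\tau s}$. Since $\prod_r(-\mu w_{\sigma r})=-h\mu^3=\gamma_1\gamma_2\gamma_3$, the extra factors cancel in the weight of each permutation matrix. Finally, the substitution $u_{rs}\mapsto u_{\sigma r,\tau s}$ fixes $x_2$ and exchanges $x_1\swap x_3$ and $y_1\swap y_2$.
\end{proof}

\subsection{A functional equation and its solution}

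Consider now all nonempty lattice words $\omega$ in $\{1,2,3\}$, that is, all tableaux with at most three rows. Let $\lambda_r$ be the number of letters $r$ in $\omega$, let $e(\omega)$ be its last letter, and let $\wt(\omega)$ be the product of the weights of all its bounces. Define
$$B(Y)=\sum_{\omega:\ \lambda_1=\lambda_2}\wt(\omega)\,u_{e(\omega),2}\,Y^{\lambda_2-\lambda_3},\qquad
C(X)=\sum_{\omega:\ \lambda_2=\lambda_3}\wt(\omega)\,u_{e(\omega),3}\,X^{\lambda_1-\lambda_2}.$$
Words of rectangular shape end with a $3$, so
\begin{equation}\label{eq:B0}
B(0)=u_{32}u_{12}u_{23}F.
\end{equation}
We will evaluate these series at the functions
$$f(z)=\frac{v_1}{\ell_1}=-\frac{\theta(wz^\pm)}{w\,\theta(a_1z^\pm)},\qquad
g(z)=\frac{\ell_3}{v_3}=\frac{\theta(z/w,\,a_3/z)}{\theta(c_1z,\,c_2z)}.$$
Since $a_3w=q$ and $c_1c_2=p/q$, they satisfy
\begin{equation}\label{eq:fg}
f(1/z)=f(z),\qquad g(q/z)=g(z),\qquad g(w)=0 .
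\end{equation}
Let $\cA$ be the annulus $\sqrt q\le|z|\le1$.

\begin{lemma}\label{lem:kernel}
The functions $B(g(z))$ and $C(f(z))$ are holomorphic in a neighborhood of $\cA$, and there
\begin{equation}\label{eq:kernel}
v_1=v_2\,B(g)+v_3\,C(f).
\end{equation}
\end{lemma}

\begin{proof}
On $\sqrt q/2\le|z|\le2$, the factors $\theta(a_r/z)$ and $\theta(c_rz)$ tend uniformly to $1$ as $\eps\to0$, and the factors $\theta(z/w_r)$ stay bounded. Thus $f$ and $g$ are holomorphic there, with $f=O(\eps^{-1/2})$ and $g=O(1)$.

Put $\Phi(\omega)=\wt(\omega)f^{\lambda_1-\lambda_2}g^{\lambda_2-\lambda_3}$. A lattice word with $\lambda_1=N$ has at most $3N$ letters, and $N-1$ of its bounces have a weight $u_{r1}=O(\eps)$. The other weights are bounded. Hence the sum of $|\Phi(\omega)|$ over such words is at most $\eps^{-1}(K\sqrt\eps)^N$ for some constant $K$. All the sums below therefore converge absolutely and uniformly.

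By~\eqref{eq:rel}, we have $f\ell_1=v_1$, $g\ell_2=fv_2$ and $\ell_3=gv_3$. Consequently, whenever the concatenation $\omega s$ is a lattice word,
$$\Phi(\omega s)\,\ell_s=\Phi(\omega)\,u_{e(\omega),s}\,v_s .$$
Now sum the identity $\Phi(\omega)\ell_{e(\omega)}=\sum_s\Phi(\omega)u_{e(\omega),s}v_s$, which follows from~\eqref{eq:U}, over all $\omega$. The terms on the right for which $\omega s$ is a lattice word cancel all the terms on the left except the one for $\omega=1$, which equals $v_1$. The remaining terms on the right are those with $s=2$ and $\lambda_1=\lambda_2$, and those with $s=3$ and $\lambda_2=\lambda_3$.
\end{proof}

To solve~\eqref{eq:kernel}, we multiply it by a function that makes the term with $C$ odd under $z\mapsto1/z$, and the term with $B$ odd under $z\mapsto q/z$. Write
$$\Pi(z)=\prod_{r=1}^3\Gamma(a_rz,\,qa_r/z,\,c_rz,\,qc_r/z),\qquad \Theta=\theta(c_1c_2,c_1c_3,c_2c_3).$$

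\begin{proposition}\label{prop:B}
For $\sqrt q<|\zeta|<1$, we have
$$B(g(\zeta))=\frac{(q;q)_\infty^2\,\Theta}{2hw\,\Pi(\zeta)}
\left\langle\frac{\theta(wz^\pm)}{\theta_q(\zeta z^\pm)}\cdot\frac{\prod_{r=1}^3\Gamma(a_rz^\pm,c_rz^\pm)}{\Gamma(z^2,z^{-2})}\right\rangle_1 .$$
\end{proposition}

\begin{proof}
Define
$$H(z)=\frac{z^{-1}\theta_q(z^2)}{\theta_q(\zeta z^\pm)}\prod_{r=1}^3\Gamma(a_rz^\pm,\,qc_rz^\pm),\qquad J=H\,\frac{v_2}{v_3}.$$
The function $H$ has no pole on the unit circle, and $H(1/z)=-H(z)$. Since $v_2/v_3=z\prod_r\theta(a_r/z)/\theta(c_rz)$, the first identity in~\eqref{eq:gamma} gives
$$J(z)=\frac{\theta_q(z^2)}{\theta_q(\zeta z^\pm)}\,\Pi(z).$$
The substitution $z\mapsto q/z$ fixes $\Pi$, multiplies $\theta_q(z^2)$ by $-z^2/q$, and multiplies $\theta_q(\zeta z^\pm)$ by $z^2/q$. Thus $J(q/z)=-J(z)$. Together with~\eqref{eq:fg}, these two antisymmetries give
$$\langle H\,C(f)\rangle_1=0,\qquad \langle J\,B(g)\rangle_{\sqrt q}=0.$$

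The function $\Pi$ is holomorphic and nonzero on $\cA$. The only pole of $J$ in $\cA$ is at $z=\zeta$, where $\theta_q(\zeta/z)\sim(1-\zeta/z)(q;q)_\infty^2$. Multiplying~\eqref{eq:kernel} by $H/v_3$ and applying the residue theorem on $\cA$, we get
\begin{equation}\label{eq:res}
\langle H\phi\rangle_1=\langle J\,B(g)\rangle_1=\frac{\Pi(\zeta)}{(q;q)_\infty^2}\,B(g(\zeta)),
\qquad\text{where}\quad \phi=\frac{v_1}{v_3}=\frac{z\,\theta(h/z)\,\theta(wz^\pm)}{hw\prod_r\theta(c_rz)} .
\end{equation}
Since $c_1c_2c_3h=p$, we can apply~\eqref{eq:add} with $c_4=h$ to obtain
$$\phi(z)-\phi(1/z)=-\frac{\Theta}{hw}\cdot\frac{z^{-1}\theta(z^2)\,\theta(wz^\pm)}{\prod_r\theta(c_rz^\pm)} .$$
The antisymmetry of $H$ gives $\langle H\phi\rangle_1=\frac12\langle H(z)(\phi(z)-\phi(1/z))\rangle_1$. Substitute this into~\eqref{eq:res}, and simplify using $\Gamma(qc_rz^\pm)/\theta(c_rz^\pm)=\Gamma(c_rz^\pm)$ and the last identity in~\eqref{eq:gamma2}.
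\end{proof}

Proposition~\ref{prop:B} determines the whole series $B$, which runs over the shapes $(n,n,m)$. By~\eqref{eq:kernel} it also determines $C$, which runs over the shapes $(n,m,m)$. For rectangles we only need the value at $\zeta=w$.

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $\zeta=w$ in Proposition~\ref{prop:B}. By~\eqref{eq:gamma2}, we have $\theta(wz^\pm)/\theta_q(wz^\pm)=\Gamma(qwz^\pm,a_3z^\pm)$. Writing $I$ for the integral in~\eqref{eq:formula}, and using~\eqref{eq:B0} and the value of $\Gamma(q)$, we get
\begin{equation}\label{eq:raw}
x_2F=\frac{u_{31}}{u_{32}}\,B(0)=\frac{u_{31}}{u_{32}}\cdot\frac{\Theta}{hw\,\Gamma(q)\,\Pi(w)}\;I .
\end{equation}
It remains to rewrite three factors. All the values of $\theta$ and $\Gamma$ that occur in them are finite and nonzero, because their arguments have order $\eps$ or $\eps^2$.

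First, $(c_1c_2,c_1c_3,c_2c_3)=(p/q,\,p/\xi_3,\,\xi_2\eta_2)$, so
$$\Theta=\theta(q,\xi_3,\xi_2\eta_2).$$

Second, both $\ell_3$ and $v_3$ vanish at $z=1/c_3$. Evaluating~\eqref{eq:U} there gives
$$\frac{u_{31}}{u_{32}}=-\frac{v_2(1/c_3)}{v_1(1/c_3)}
=hc_3\,\frac{\theta(a_1c_3,\,a_2c_3,\,a_3c_3)}{\theta(hc_3,\,c_3/w,\,c_3w)}
=q\,\frac{\theta(\xi_3,\eta_1,q\xi_2)}{\theta(q,\xi_2,\xi_3\eta_1)},$$
where we used $a_1c_3=p/\xi_3$, $a_2c_3=p/\eta_1$ and $c_3w=p/(\xi_3\eta_1)$.

Third, since $q/w=a_3$, the twelve arguments of $\Gamma$ in $\Pi(w)$ are as follows.
$$\begin{array}{c|cccc}
r& a_rw& a_ra_3& c_rw& c_ra_3\\ \hline
1& \xi_1& q\eta_1& \xi_1& q\eta_1\\
2& p/(\xi_2\eta_1)& q\xi_3& \eta_2& p/\xi_1\\
3& q& pq/(\xi_1\eta_2)& p/(\xi_3\eta_1)& q\xi_2
\end{array}$$
By~\eqref{eq:gamma} and~\eqref{eq:gamma2},
$$\frac1{\Pi(w)}=\frac{\theta(\xi_1,\xi_2\eta_1,\xi_3\eta_1)}{\theta(\xi_2,\xi_3,\eta_1)}\cdot
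\frac{\Gamma(\xi_1\eta_2,\xi_2\eta_1,\xi_3\eta_1)}{\Gamma(\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,q,q\eta_1)} .$$
Substituting these three expressions into~\eqref{eq:raw}, and noting that $q/(hw)=\xi_2$, we obtain~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We compare~\eqref{eq:formula} for the original parameters and for the parameters~\eqref{eq:prime}. By Lemma~\ref{lem:prime}, this change fixes $p,q,\xi_2,x_2$ and exchanges $\xi_1\swap\xi_3$ and $\eta_1\swap\eta_2$. The factors on the right side in the first line of~\eqref{eq:formula} are visibly invariant.

For the second line, apply Theorem~\ref{thm:E7} to $t=(a_1,a_2,a_3,qw,\,c_1,c_2,c_3,a_3)$. The first four entries have product $pq\,hw$, and the last four have product $pq/(hw)$. So the balancing condition holds, and $\mu=\sqrt{hw}$ as in~\eqref{eq:prime}. By~\eqref{eq:prime} and~\eqref{eq:prime2}, the transformed arguments are
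$$(c_2',c_1',c_3',a_3',\ a_2',a_1',a_3',qw').$$
These are the arguments of $I'$ in a different order. All the arguments have order $\eps$, so they lie in $(0,1)$. The pairwise products in the two halves of $t$ are
\begin{gather*}
p/\xi_2,\quad q\eta_1,\quad q\xi_3,\quad q\xi_1,\quad pq/(\xi_2\eta_1),\quad q^2,\\
p/q,\quad p/\xi_3,\quad \xi_2\eta_2,\quad q\eta_1,\quad p/\xi_1,\quad q\xi_2 .
\end{gather*}
By~\eqref{eq:gamma}, we have $\Gamma(p/\xi_i,q\xi_i)=\Gamma(p/q,q^2)=\Gamma(q\eta_1,q\eta_2)=1$. Theorem~\ref{thm:E7} thus becomes
$$I=\frac{\Gamma(q\eta_1)\,\Gamma(\xi_2\eta_2)}{\Gamma(q\eta_2)\,\Gamma(\xi_2\eta_1)}\;I',$$
which says precisely that the second line of~\eqref{eq:formula} is invariant. Therefore
\begin{equation}\label{eq:alpha}
F(x_1,x_2,x_3,y_1,y_2)=F(x_3,x_2,x_1,y_2,y_1)
\end{equation}
on the open set given by Lemma~\ref{lem:param}.

Multiply a point of this set by a real number close to $1$. Both sides of~\eqref{eq:alpha} are convergent power series in this number, and they agree on an interval. Hence~\eqref{eq:alpha} holds on the open set for each homogeneous part $F_m$. As $F_m$ is a Laurent polynomial in the five variables, it satisfies~\eqref{eq:alpha} identically. Together with the exchanges $x_2\swap x_3$ and $y_1\swap y_2$ from Section~\ref{sec:arrows}, this symmetry generates all $12$ permutations.

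Conversely, by~\eqref{eq:F1}, a permutation of the entries that preserves the distribution for $n=2$ must permute five subsets of~\eqref{eq:array}, namely its three rows and its first two columns. Each of these rows is disjoint from two of the other subsets, and each of these columns from only one. So rows go to rows and columns to columns, and the permutation is one of the $12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $M^*$ be obtained from $M$ by exchanging the first and third rows, and also the first two columns, of~\eqref{eq:array}. This is the exchange of statistics required of $\alpha$. For each $M$, list the tableaux with $M(T)=M$ in the lexicographic order of their words. By Theorem~\ref{thm:sym}, the lists for $M$ and $M^*$ have the same length. Sending the $j$th tableau of one list to the $j$th tableau of the other defines the involution $\alpha$.

By~\cite[Lemma~6.6(a)]{E}, there is an involution $\varphi_1$ on $\SYT(n^3)$ that exchanges $m_{11}\swap m_{12}$ and fixes $m_{13},m_{23},m_{33}$. Then $\delta=\alpha\circ\varphi_1\circ\alpha$ is an involution that exchanges $m_{21}\swap m_{23}$ and fixes $m_{22},m_{12},m_{32}$. This proves Conjecture~\ref{conj:E}.

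Finally, $\st_1(\alpha(T))=\des(T)-2$. This settles the open case of Conjecture~\ref{conj:S}. The other case is Elizalde's identity $\st_2(\varphi_1(T))=\des(T)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A linear function of $M(T)$ is determined by its values on the six permutation matrices, which we name by their weights. The values on $x_1,x_2,x_3$ have the same sum as the values on $y_1,y_2,y_3$. Comparing these six values shows that
\begin{equation}\label{eq:diff}
\des-2=n-1+b_{31}-b_{22},\qquad \st_1=n-1+b_{31}-b_{13},\qquad \st_2=n-1+b_{11}-b_{33}.
\end{equation}
By Theorem~\ref{thm:sym}, the triple $(b_{22},b_{31},b_{13})$ has a symmetric joint distribution, and so does the pair $(b_{11},b_{33})$. Hence each of the eight statistics is distributed as a shift of $\des$ or of $\st_2$.

For the converse, suppose that a linear function of $M(T)$ has a shifted $3$-Narayana distribution for $n=2$ and $n=3$. After subtracting a multiple of $m_{11}+m_{12}+m_{13}=n-1$, we may assume by~\eqref{eq:F1} that its values on $x_1,x_2,x_3,y_1,y_2$ are $1,0,0,0,-1$ in some order. If the two nonzero values are both on the $x_i$, or both on $y_1,y_2$, then the value on $y_3$ is $0$, and we get one of the eight statistics.

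Otherwise, use Theorem~\ref{thm:sym}, and change the sign if needed, to assume that the value is $1$ on $x_1$ and $-1$ on $y_1$. The value on $y_3$ is then $2$. By~\eqref{eq:F2}, the distribution for $n=3$ has generating function
$$2t^2+12t+16+11t^{-1}+t^{-2},$$
whose coefficients are not $1,10,20,10,1$.
\end{proof}

\section{Other properties of the distribution}\label{sec:other}

\subsection{Turning numbers}

The statistic $\st_1$ has a geometric meaning. Replace the letters $1,2,3$ by unit steps in the directions $0^\circ$, $120^\circ$, $240^\circ$. A tableau in $\SYT(n^3)$ becomes a closed polygonal path in a wedge of angle $60^\circ$. Including the turn at its starting point, the path makes $b_{12}+b_{23}+b_{31}+1$ left turns and $b_{21}+b_{32}+b_{13}$ right turns, each through $120^\circ$. The row and column sums of $M(T)$ give $m_{12}-m_{21}=m_{23}-m_{32}=m_{31}-m_{13}$. So the {\em turning number} of the path, which is its total signed turning divided by $360^\circ$, equals $b_{31}-b_{13}+1$. By~\eqref{eq:diff} and Corollary~\ref{cor:conj}, we obtain the following.

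\begin{corollary}
On $\SYT(n^3)$, the turning number has the same distribution as $\des-n$.
\end{corollary}

\subsection{The generating function is not D-finite}

The $3$-Narayana numbers are given by a sum of hypergeometric terms~\cite[Prop.~1]{Su04}. The next result shows that the joint distribution is of a different nature. Recall that a power series is {\em D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients.

\begin{proposition}
Set $u_{13}=0$, $u_{22}=u_{31}=3$, and all other weights equal to $1$. Then $\sum_mF_mt^m$ is not D-finite.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:walk} we now have $S=(1+X^{-1})(1+Y^{-1})(3+X+Y+3XY)$. Dividing by $32$ and changing the sign of the second coordinate, we get a random walk in $\mathbb{Z}_{\ge0}^2$. Its steps take all nine values in $\{-1,0,1\}^2$, have mean zero, and have correlation coefficient $-1/4$. A linear map that normalizes the covariance turns the quadrant into a wedge of angle $\beta=\arccos(1/4)$. The local limit theorem of Denisov and Wachtel~\cite{DW} then gives
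$$F_m\sim K\,32^m\,m^{-1-\pi/\beta}$$
for some $K>0$. The exponent is irrational, since $2\cos\beta=1/2$ is not an algebraic integer. By~\cite[Thm.~3]{BRS}, an integer sequence with asymptotics $K\rho^mm^{\nu}$, where $K>0$ and $\nu$ is irrational, does not have a D-finite generating function.
\end{proof}

\section{Further directions}\label{sec:open}

The involution $\alpha$ in the proof of Corollary~\ref{cor:conj} only matches two lists of equal length, so the most natural combinatorial question remains open.

\begin{problem}
Describe $\alpha$ by a direct rule on tableaux or on their arrow encodings.
\end{problem}

By Theorem~\ref{thm:formula}, such a rule would give a combinatorial proof of a five-parameter case of Theorem~\ref{thm:E7}. The general balanced integral has nine free parameters, counting $p$ and $q$, and one may ask whether further statistics on tableaux account for the other four.

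For $k\ge4$ rows, the argument of Lemma~\ref{lem:kernel} still produces a functional equation. However, it holds on a variety of dimension $k-2$ instead of a curve, and our solution does not extend to it.

\begin{problem}
For $k\ge4$, determine which linear combinations of the bounce statistics on $\SYT(n^k)$ are distributed as a shift of $\des$ for every $n$.
\end{problem}

\end{document}
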